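\documentclass[10pt,reqno,centertags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cubic derivative Schr\"odinger equations]{Global well-posedness and scattering for cubic derivative Schr\"odinger equations in the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

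\begin{abstract}
We study elliptic and non-elliptic cubic derivative Schr\"odinger equations in dimension $n\ge3$ at the scaling regularity $s=(n-1)/2$. Suppose that the coefficient of $\nabla u$ is real and, in the non-elliptic case, that $\nabla\bar u$ does not occur. We prove local well-posedness for all data in $H^s$, and global well-posedness and scattering for all data in $H^s$ which are small in $\dot B^s_{2,\infty}$. The reality condition is necessary, and the solution map is not uniformly continuous unless that coefficient vanishes. The result is false for the non-elliptic equation in the plane. As a by-product we obtain self-similar solutions.
\end{abstract}

\maketitle

\section{Introduction, main results and notations}

\subsection{Introduction}

We consider the Cauchy problem for the cubic derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{ds}
(\partial_t-i\Delta_\pm)u=F(u):=A(u)\cdot\nabla u+B(u)\cdot\nabla\bar u,\qquad u(0)=u_0,
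\end{equation}
where $u:\R\times\R^n\to\C^d$,
\[
\Delta_\pm=\sum_{j=1}^n\varepsilon_j\partial_{x_j}^2,\qquad \varepsilon_j\in\{1,-1\},
\]
and $A,B:\C^d\to\C^n$ are homogeneous quadratic polynomials in $(u,\bar u)$. The equation is called elliptic if all the $\varepsilon_j$ are equal. The basic example is
\begin{equation}\label{model}
(i\partial_t+\Delta_\pm)u=|u|^2\vec\lambda_1\cdot\nabla u+u^2\vec\lambda_2\cdot\nabla\bar u,\qquad \vec\lambda_1,\vec\lambda_2\in\C^n,
\end{equation}
for which $A=-i|u|^2\vec\lambda_1$ and $B=-iu^2\vec\lambda_2$. If the nonlinearity of a scalar equation is instead a cubic form in $(\nabla u,\nabla\bar u)$, then $\nabla u$ solves a system of the form \eqref{ds}. Eq. \eqref{ds} is invariant under $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$, so that the critical index is
\[
s=\frac{n-1}2 .
\]
The letter $s$ keeps this meaning throughout.

The local theory for general derivative nonlinearities goes back to Kenig, Ponce and Vega \cite{KPV1,KPV2}; see \cite{MMT} for cubic equations in unweighted spaces. B.~Wang and Y.~Wang \cite{WW} proved that for $n\ge3$ Eq. \eqref{model} is globally well posed and scatters for small data in the critical Besov space $\dot B^s_{2,1}$, and they pointed out that the problem in critical Sobolev spaces was open. Data in modulation spaces were treated in \cite{Wa}. Ifrim and Tataru \cite{IT} and Ifrim, Pineau and Tataru \cite{IPT} obtained global solutions for general cubic quasilinear flows with small data in $H^\sigma$, $\sigma>s+1$. The critical Sobolev space has been reached for equations with a special structure: by Hirayama \cite{Hi} for the nonlinearity $\partial_k(\bar u^m)$, where $A=0$; by Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} and by Zhang and Zhou \cite{ZZ} for elliptic and non-elliptic Schr\"odinger maps, where a choice of gauge makes the first order term perturbative; and by Harrop-Griffiths, Killip, Ntekoume and Visan \cite{HKNV} for the integrable equation on the line.

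The passage from $\dot B^s_{2,1}$ to $H^s$ meets the following obstruction. A wave of very high frequency $\lambda\theta$ which crosses a background $u$ is multiplied by
\begin{equation}\label{miz}
\exp\Big(i\int\theta\cdot A(u)\,d\tau\Big),
\end{equation}
the integral being taken along a straight line (Mizohata \cite{Mi}). This integral is controlled by the trace of $u$ on the line. The trace theorem in codimension $n-1$ holds in $\dot B^s_{2,1}$ and fails in $H^s$. Thus the first order term is not perturbative on any ball of $H^s$.

In this paper we show that for $n\ge 3$ the unbounded factor \eqref{miz} does no harm if it has modulus one, and that otherwise it causes ill-posedness. In the first case, smallness is needed only in $\dot B^s_{2,\infty}$.

\subsection{Notations}

Put $J=\operatorname{diag}(\varepsilon_j)$, $q(\xi)=J\xi\cdot\xi$, $\cL=\partial_t-i\Delta_\pm$ and $W(t)=e^{it\Delta_\pm}$. The letters $K,L,N,\sigma$ denote numbers in $2^{\Z}$ when they are used as frequencies or modulations. Let $\varphi$ be smooth, radial and nonincreasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and let $\psi=\varphi-\varphi(2\,\cdot)$. We write
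\[
u_N=P_Nu=\psi(D/N)u,\qquad u_{\le N}=P_{\le N}u=\varphi(D/N)u,\qquad \|u\|_{\dot B^s_{2,\infty}}=\sup_NN^s\|u_N\|_{L^2}.
\]
The modulation projections $Q_\sigma$ and $Q_{\le\sigma}$ have symbols $\psi((\tau+q(\xi))/\sigma)$ and $\varphi((\tau+q(\xi))/\sigma)$. Mixed norms are written with the time exponent first. Products of vectors are tensor products. By $A(\cdot,\cdot)$ and $B(\cdot,\cdot)$ we mean the symmetric real-bilinear forms associated with $A$ and $B$. A smooth solution is one in $C_tH^\infty$. Constants may depend on $n,d,A,B$.

We write $v^h(t,x)=v(t,x+h)$. If $v$ has spatial frequency $O(N)$, then
\begin{equation}\label{avg}
|\nabla v|\lesssim N\int|v^h|\,N^n\la Nh\ra^{-n-2}\,dh,
\end{equation}
and similarly for other smooth multipliers at scale $N$. All our multilinear estimates are invariant under separate translations of the factors, and \eqref{avg} will be used without comment.

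\subsection{Main results}

Our structural assumption is
\begin{equation}\label{H}
n\ge3,\qquad A\text{ takes values in }\R^n,\qquad B=0\text{ if }\Delta_\pm\text{ is non-elliptic.}\tag{H}
\end{equation}

\begin{theorem}\label{t1}
Assume \eqref{H}.

{\rm(i)} Every element of $H^s(\R^n)$ has a neighborhood $\cU$ and a time $T>0$ with the following properties. Data in $\cU\cap H^\infty$ generate smooth solutions of \eqref{ds} on $[-T,T]$. The solution map extends uniquely to a continuous map $\cU\to C([-T,T];H^s)$, whose values solve \eqref{ds}. Any two of these solutions satisfy
\begin{equation}\label{lip}
\|u-u'\|_{L^\infty L^2}\lesssim\|u_0-u_0'\|_{L^2}.
\end{equation}

{\rm(ii)} There is $\delta>0$ such that for
$\cU=\{u_0\in H^s:\|u_0\|_{\dot B^s_{2,\infty}}<\delta\}$
the same holds on the whole time axis, with continuity into $C_b(\R;H^s)$. Moreover,
\begin{equation}\label{bds}
\|u\|_{L^\infty\dot B^s_{2,\infty}}\lesssim\|u_0\|_{\dot B^s_{2,\infty}},\qquad
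\|u\|_{L^\infty\dot H^\alpha}\lesssim\|u_0\|_{\dot H^\alpha}\quad(0\le\alpha\le n),
\end{equation}
and the limits $\lim_{t\to\pm\infty}W(-t)u(t)$ exist in $H^s$ and depend continuously on $u_0\in\cU$.
\end{theorem}

The set $\cU$ in (ii) contains a ball of $H^s$, and also data of arbitrarily large $\dot H^s$ norm. For $n=3$, $H^s=H^1$ is the energy space of the Hamiltonian equation $i\partial_tu+\Delta u+i|u|^2\partial_{x_1}u=0$.

Next we consider homogeneous spaces.

\begin{theorem}\label{t2}
Assume \eqref{H} and let $\|u_0\|_{\dot B^s_{2,\infty}}<\delta$. As $k,l\to\infty$, the solutions with data $(\varphi(D/k)-\varphi(lD))u_0$ converge in $L^2_{\rm loc}$, locally uniformly in time, to a global solution $u$ of \eqref{ds} which satisfies \eqref{bds}. On $\dot H^s\cap\{\|u_0\|_{\dot B^s_{2,\infty}}<\delta\}$ the map $u_0\mapsto u$ is continuous from $\dot H^s$ to $C([-T,T];\dot H^s)$ for every $T$. If $u_0$ is homogeneous of degree $-1/2$, then $u(t,x)=t^{-1/4}u(1,x/\sqrt t)$ for $t>0$.
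\end{theorem}

The last assertion applies to $u_0=|x|^{-1/2}\Omega(x/|x|)$ for any small smooth $\Omega$. For power nonlinearities, self-similar solutions were obtained from a Besov theory by Planchon \cite{Pl}.

The following theorem shows that $A$ has to be real, and that Theorem \ref{t1} cannot be proved by a contraction in $H^s$.

\begin{theorem}\label{t3}
Let $n\ge3$.

{\rm(i)} Suppose that $A$ is not real-valued, with $B$ and $\Delta_\pm$ arbitrary. For every $\Lambda>1$ there are $u_0\in C_c^\infty$ with $\|u_0\|_{H^s}\le1/\Lambda$ and $0<T\le1/\Lambda$ such that \eqref{ds} has no solution $u\in C([0,T];H^s)$ with $\|u\|_{L^\infty H^s}\le\Lambda$.

{\rm(ii)} If \eqref{H} holds and $A\ne0$, the solution map into $C([0,T];H^s)$ is not uniformly continuous on any neighborhood of $0$ in $H^s$, for any $T>0$.
\end{theorem}

\begin{corollary}
Let $n\ge3$. In the elliptic case, \eqref{ds} is well posed near the origin of $H^{(n-1)/2}$ if and only if $A$ is real; for Eq. \eqref{model} this means $\re\vec\lambda_1=0$. The same is true in the non-elliptic case when $B=0$.
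\end{corollary}

Finally, Theorem \ref{t1} does not extend to $n=2$ for all signatures.

\begin{theorem}\label{t4}
Let $n=2$, $\Delta_\pm=\partial_{x_1}^2-\partial_{x_2}^2$, $d=1$, $B=0$ and $A(u)=|u|^2\vec a$ with $\vec a\in\R^2\setminus\{0\}$. For every $\Lambda>1$ there is a smooth solution with $\|u(0)\|_{H^{1/2}}\le1/\Lambda$ and $\|u(t)\|_{H^{1/2}}\ge\Lambda$ for some $0<t\le1/\Lambda$.
\end{theorem}

We leave open the elliptic case in the plane, and the non-elliptic case with $A$ real and $B\ne0$. Uniqueness of rough solutions is asserted only among limits of smooth solutions.

Unbounded phases are usually removed by a gauge or a parametrix, as in \cite{Tao,RT}. We do not remove them. Instead we use two facts. First, an interaction Morawetz functional feels only the gradient of a real drift, and this gives bilinear estimates without loss. Second, the drift changes the modulation bounds only by a small power. The bilinear estimates alone leave a divergent sum over the lowest frequency. The main step, Lemma \ref{gain}, combines the two facts to gain a power of that frequency.

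Interaction functionals come from \cite{CKSTT,PV}. Their use for magnetic and quasilinear flows, with translated factors and source terms measured in $L^1$, is due to Smith \cite{Sm} and to \cite{IT,IPT}; the div-curl method of \cite{ZZ,SZZ} is closely related. Besov smallness conditions for Schr\"odinger maps appear in \cite{Sm,Do}. Lemma \ref{gain} borrows the Whitney decomposition of \cite{TVV} and the two-scale scheme of multilinear restriction theory \cite{BCT}; high modulations are also summed over cubes in \cite{Be}. Theorem \ref{t3} follows the ideas of \cite{Mi,KTz}.

The paper is arranged as follows. Section \ref{s2} contains the estimates for waves with a real drift. In Section \ref{s3} we define the resolution spaces and estimate the nonlinearity. Section \ref{s4} removes the term $B\cdot\nabla\bar u$. The theorems are proved in Section \ref{s5}, and the Appendix contains a geometric optics lemma.

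\section{Linear estimates}\label{s2}

In Sections \ref{s2}--\ref{s4} we assume $n\ge3$, so that $s\ge1$, and we fix $\eta=1/40$.

\subsection{A class of waves}

\begin{definition}
$\cW_N$ is the set of $v\in C(\R;L^2)$ with spatial Fourier support in $\{N/4\le|\xi|\le4N\}$ which have the following three properties.

(W1) $\|v\|_{L^\infty L^2}\le1$.

(W2) For every dyadic $r\le N$ one can write $\cL v=V\cdot\nabla v+f$, where $V$ is a real vector field with $\nabla V\in L^\infty$, $f\in L^1_{\rm loc}L^2$, and for all $h,h'$
\[
\|V\|_{L^\infty}\le r/4,\qquad \|f\,v^h\|_{L^1_{t,x}}\le(N/r)^\eta,\qquad \|\nabla V\,v^hv^{h'}\|_{L^1_{t,x}}\le(N/r)^{\eta-1}.
\]

(W3) $\|Q_\sigma v\|_{L^2_{t,x}}\le\sigma^{-1/2}\la N^2/\sigma\ra^\eta$ for every $\sigma$.
\end{definition}

The class $\cW_N$ is invariant under translations in $x$ and in $t$. For dyadic $\lambda$, the scaling $v\mapsto\lambda^{n/2}v(\lambda^2t,\lambda x)$ maps it onto $\cW_{\lambda N}$. It contains all free waves of unit norm with the stated Fourier support. More generally, if $v$ has this support and $\cL v\in L^1L^2$, then taking $V=0$ and using Bernstein's inequality in time we get
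\begin{equation}\label{triv}
v/c\in\cW_N\quad\text{for}\quad c=C\big(\|v(0)\|_{L^2}+\|\cL v\|_{L^1L^2}\big).
\end{equation}
We also recall that a function $g\in L^2_{t,x}$ of modulation $O(\sigma)$ can be written as
\begin{equation}\label{sup}
g=\int e^{it\lambda}W(t)g_\lambda\,d\lambda,\qquad\int\|g_\lambda\|_{L^2}\,d\lambda\lesssim\sigma^{1/2}\|g\|_{L^2_{t,x}},
\end{equation}
where the $g_\lambda$ have the same spatial Fourier support as $g$.

\subsection{Interaction estimate and bilinear estimate}

\begin{lemma}[Interaction estimate]\label{int}
Let $v\in\cW_N$, $w\in\cW_K$, $K\le N$, $r>0$, and
\[
G(t,x,y)=\int v(t,x+h/r)\,w(t,y+h'/r)\,d\nu(h,h'),\qquad\int(1+|h|+|h'|)\,d|\nu|\lesssim1 .
\]
Suppose that for some $j$ the Fourier transform of $G$ in $(x,y)$ is supported in $\{\xi_j-\xi_j'\ge r\}$, or in $\{\xi_j-\xi_j'\le-r\}$. Then for $R\ge1/r$
\begin{equation}\label{slab}
\int\Big\la\frac{x_j-y_j}R\Big\ra^{-2}|G|^2\,dt\,dx\,dy\lesssim\frac Rr\,\la N/r\ra^\eta .
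\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=\la N/r\ra^\eta$. Apply (W2) to $v$ with the largest dyadic number not exceeding $\min(r,N)$, and in the same way to $w$. Call the resulting pairs $(V,f)$ and $(V',f')$. Then
\[
\cL v^{h/r}=V\cdot\nabla v^{h/r}+f_h,\qquad f_h=f^{h/r}+(V^{h/r}-V)\cdot\nabla v^{h/r}.
\]
By the mean value theorem, \eqref{avg} and (W2), for all $h_1,h_2$
\begin{equation}\label{err}
\|f_h\,v^{h_1}\|_{L^1}\lesssim(1+|h|)\Lambda,\qquad\|\dv V\,v^{h_1}v^{h_2}\|_{L^1}\lesssim\Lambda .
\end{equation}
The same holds for $w$. The function $G$ solves
\[
(\partial_t-i\Delta_{\pm,x}-i\Delta_{\pm,y})G=V(x)\cdot\nabla_xG+V'(y)\cdot\nabla_yG+S,
\]
where $S=\int\big(f_h(x)w^{h'/r}(y)+v^{h/r}(x)f'_{h'}(y)\big)d\nu$. Expand $G$ and $S$, and use \eqref{err} in one variable and (W1) in the other. This gives
\begin{equation}\label{err2}
\int\big(|S||G|+(|\dv V(x)|+|\dv V'(y)|)|G|^2\big)\,dt\,dx\,dy\lesssim\Lambda .
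\end{equation}

Fix a real Schwartz function $\chi$ with $\chi(0)=1$, $\chi\ge1/2$ on $[-1,1]$ and $\operatorname{supp}\widehat\chi\subset[-1/8,1/8]$. For $b\in\R$ put $\chi_b=\chi(r(x_j-y_j)-b)$, and let $\Phi=\Phi(x_j-y_j)=O(1)$ satisfy $\Phi'=r\chi_b^2$. Since $\chi_b$, $V$ and $V'$ are real,
\begin{align*}
\frac d{dt}\int\Phi|G|^2={}&2\varepsilon_jr\,\big\la(D_{x_j}-D_{y_j})\chi_bG,\chi_bG\big\ra-r\int(V_j(x)-V_j'(y))|\chi_bG|^2\\
&-\int\Phi\,(\dv V+\dv V')|G|^2+2\re\int\Phi\,S\cdot\bar G .
\end{align*}
On the Fourier support of $\chi_bG$, the quantity $\xi_j-\xi'_j$ has a fixed sign and modulus at least $3r/4$. So the first term has a fixed sign and modulus at least $\frac32r^2\|\chi_bG\|_{L^2}^2$. The second is at most $\frac12r^2\|\chi_bG\|^2_{L^2}$ in modulus. Integrating in time and using \eqref{err2}, we obtain
\begin{equation}\label{slab0}
\|\chi_bG\|_{L^2_{t,x,y}}^2\lesssim r^{-2}\Lambda .
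\end{equation}
Summing over $b\in\Z$ with the weights $\la b/(rR)\ra^{-2}$ gives \eqref{slab}.
\end{proof}

Let $\Pi_\kappa(v,w)$ be the bilinear multiplier with symbol $\varphi((\xi-\xi')/\kappa)$.

\begin{lemma}[Bilinear estimate]\label{bil}
For $v\in\cW_N$, $w\in\cW_K$ and $K\le N$,
\begin{equation}\label{bi}
\|vw\|_{L^2_{t,x}}\lesssim K^sN^{-1/2}.
\end{equation}
If $v\in\cW_1$ and $\kappa\le1$ is dyadic, then $\|\Pi_\kappa(v,v)\|_{L^2_{t,x}}\lesssim\kappa^{1/4}$.
\end{lemma}

\begin{proof}
Split $\psi(\zeta)$ into $2n$ smooth pieces, each supported in a set $\{\pm\zeta_j\ge1/(4\sqrt n)\}$. Applying the partition $1=\sum_\rho\psi((\xi-\xi')/\rho)$, $\rho$ dyadic, we decompose $v(t,x)w(t,y)$ into functions $G$ to which Lemma \ref{int} applies with $r\sim\rho$. Only $\rho\lesssim N$ occurs, and only $\rho\sim N$ if $K\le N/32$.

On the Fourier support of $\chi_0G$, for fixed $\xi+\xi'$, the variable $\xi'$ lies in a ball of radius $O(\rho)$ and satisfies $|\xi_k'|\le4K$ for $k\ne j$. It therefore ranges over a set of measure $O(\rho\min(\rho,K)^{n-1})$. Since $\chi_0=1$ on the diagonal, Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{slab0} give
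\[
\|G(t,x,x)\|^2_{L^2_{t,x}}\lesssim\rho^{-1}\min(\rho,K)^{n-1}\la N/\rho\ra^\eta .
\]
Both claims follow by summing the square roots in $\rho$, because $n-2-\eta>1/2$.
\end{proof}

\subsection{The main estimate}

The next lemma improves on the bound given by Lemma \ref{bil} by a power of $K/N$.

\begin{lemma}\label{gain}
Let $\gamma_0=1/(40(2n+1))$. For $v\in\cW_N$, $w\in\cW_K$ and $K\le N$,
\[
\int|w||v|^3\,dt\,dx\lesssim K^sN^{s-1}(K/N)^{\gamma_0}.
\]
\end{lemma}

\begin{proof}
By scaling let $N=1$ and $K=1/R$. By \eqref{bi} we may assume that $R$ is large. Take a dyadic $\kappa\sim R^{-4\gamma_0}$.

\emph{Step 1: separating the frequencies.} By Lemma \ref{bil},
\begin{equation}\label{near}
\int|w||v||\Pi_\kappa(v,v)|\lesssim R^{-s}\kappa^{1/4}\sim R^{-s-\gamma_0}.
\end{equation}
Write $v=\sum v_\alpha$, using a smooth partition of unity in frequency which consists of translates of one bump function of diameter $\kappa/(10n)$. There are $O(\kappa^{-n})$ terms. The symbol $1-\varphi(\cdot/\kappa)$ is the Fourier transform of a measure $\nu$ of total variation $O(1)$, and it vanishes for $|\zeta|\le\kappa$. Hence
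\[
|vv-\Pi_\kappa(v,v)|\le\sum_{\alpha,\beta}\int|v_\alpha^h||v_\beta^{-h}|\,d|\nu|(h),
\]
where we keep only pairs for which $\xi_j-\xi_j'$, for some $j$, has a fixed sign and modulus at least $\kappa/(2\sqrt n)$ on the product of the supports. We claim that for $z_1=v_\alpha^h$ and $z_2=v_\beta^{-h}$
\begin{equation}\label{far}
\int|w||v||z_1||z_2|\lesssim R^{-s-1/4+4\eta}\kappa^{-1}.
\end{equation}
There are $O(\kappa^{-2n})$ pairs, and $R^{-1/4+4\eta}\kappa^{-2n-1}\sim R^{-1/20}$. So \eqref{near} and \eqref{far} prove the lemma.

\emph{Step 2: estimates on one cube.} Tile $\R^{1+n}$ by cubes $E$ of side $R$. Let $\zeta_E$ be translates of a rescaled Schwartz function, with $|\zeta_E|\ge1$ on $E$ and with space-time Fourier support in the ball of radius $1/R$. Put $\vartheta(\sigma)=\min(\sigma^{1/2},\sigma^{1/4})$. For $z\in\{w,v,z_1,z_2\}$ define
\[
m_z(E)=R^{-1/2}\|\zeta_Ez\|_{L^2_{t,x}},\qquad e_z(E)=\sum_{\sigma>1/R}\vartheta(\sigma)\|\zeta_EQ_\sigma z\|_{L^2_{t,x}} .
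\]
By (W1) and (W3),
\begin{equation}\label{me}
\|m_z\|_{\ell^\infty}\lesssim1,\qquad\|e_z\|_{\ell^2}\lesssim\sum_{\sigma>1/R}\vartheta(\sigma)\sigma^{-1/2}\la1/\sigma\ra^\eta\lesssim R^\eta .
\end{equation}
Let $g=Q_\sigma z$ with $\sigma>1/R$, or let $g=Q_{\le\sigma}z$ with $\sigma=1/R$. Then $\zeta_Eg$ has spatial frequency $O(1)$ and modulation $O(\sigma)$, and
\[
\|\zeta_Eg\|_{L^4L^3}\lesssim\vartheta(\sigma)\|\zeta_Eg\|_{L^2_{t,x}} .
\]
For $\sigma\ge1$ this is Bernstein's inequality. For $\sigma\le1$ it follows from \eqref{sup}, the Strichartz estimate $\|W(t)\phi\|_{L^4L^{2n/(n-1)}}\lesssim\|\phi\|_{L^2}$, which holds in every signature \cite{KT}, and $2n/(n-1)\le3$. If $z=w$, then $\zeta_Eg$ has spatial frequency $O(1/R)$ and time frequency $O(\sigma)$, so that
\[
\|\zeta_Eg\|_{L^4L^\infty}\lesssim R^{-n/2}\sigma^{1/4}\|\zeta_Eg\|_{L^2_{t,x}}\le R^{-s-1/4}\vartheta(\sigma)\|\zeta_Eg\|_{L^2_{t,x}}.
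\]
Since $Q_{\le1/R}z=z-\sum_{\sigma>1/R}Q_\sigma z$, we have $\vartheta(1/R)\|\zeta_EQ_{\le1/R}z\|_{L^2}\le m_z+e_z$. Summing in $\sigma$,
\begin{equation}\label{loc}
\|z\|_{L^4L^3(E)}\lesssim(m_z+e_z)(E),\qquad\|w\|_{L^4L^\infty(E)}\lesssim R^{-s-1/4}(m_w+e_w)(E).
\end{equation}

\emph{Step 3: summing over the cubes.} For any $j$ we have
\[
\sum_E|\zeta_E(t,x)|^2|\zeta_E(t',y)|^2\lesssim\la(t-t')/R\ra^{-2}\la(x_j-y_j)/R\ra^{-2}.
\]
Therefore
\[
\|m_{z_1}m_{z_2}\|_{\ell^2}^2\lesssim R^{-1}\sup_{t'}\int\Big\la\frac{x_j-y_j}R\Big\ra^{-2}|z_1(t,x)|^2|z_2(t+t',y)|^2\,dt\,dx\,dy .
\]
Space and time translates of $v$ belong to $\cW_1$. So Lemma \ref{int} applies with $r\sim\kappa$, and $\|m_{z_1}m_{z_2}\|^2_{\ell^2}\lesssim\kappa^{-1-\eta}$. In the same way $\|m_wm_v\|_{\ell^2}\lesssim1$, because $v(t,x)w(t+t',y)$ is a sum of $O(1)$ functions $G$ with $r\sim1$, as in the proof of Lemma \ref{bil}. Together with \eqref{me} this gives
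\[
\|(m_w+e_w)(m_v+e_v)\|_{\ell^2}\lesssim R^{2\eta},\qquad\|(m_{z_1}+e_{z_1})(m_{z_2}+e_{z_2})\|_{\ell^2}\lesssim R^{2\eta}\kappa^{-1}.
\]
Now \eqref{far} follows from H\"older's inequality on each cube, \eqref{loc}, and the Cauchy--Schwarz inequality in $E$.
\end{proof}

To treat local and global solutions together, we fix $\mu\in2^\Z\cup\{0\}$ and an interval $I$ of length at most $\mu^{-2}$, and we write
\[
N^*=\max(N,\mu),\qquad\gamma=\gamma_0\eta/s .
\]

\begin{corollary}\label{quad}
Let $v_j\in\cW_{N_j}$ with $N_1\le N_2\le N_3\le N_4\lesssim N_3$. Then
\begin{equation}\label{Q}
\int_{I\times\R^n}|v_1||v_2||v_3||v_4|\lesssim\frac{(N_1N_2)^s}{N_4}\Big(\frac{N_1}{N_2^*}\Big)^\gamma\Big(\frac{N_4^*}{N_2^*}\Big)^\eta .
\end{equation}
\end{corollary}

\begin{proof}
Let $M=(N_1N_2)^s/N_4$. By \eqref{bi} the integral is $O(M)$. By Lemma \ref{gain} and $s\ge1$, it is also at most
\[
\prod_{j=2}^4\Big(\int|v_1||v_j|^3\Big)^{1/3}\lesssim N_1^sN_4^{s-1}\Big(\frac{N_1}{N_2}\Big)^{\gamma_0}=M\Big(\frac{N_4}{N_2}\Big)^s\Big(\frac{N_1}{N_2}\Big)^{\gamma_0}.
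\]
The geometric mean with weights $1-\eta/s$ and $\eta/s$ gives \eqref{Q} if $N_2\ge\mu$. If $N_2<\mu$, use $\|v_1v_3\|_{L^2(I\times\R^n)}\lesssim N_1^{n/2}/\mu$. The integral is then bounded by
\[
M\min(1,N_1N_4/\mu^2)^{1/2}\le M(N_1/\mu)^\gamma(N_4^*/\mu)^\eta.\qedhere
\]
\end{proof}

\section{The case of a real drift}\label{s3}

\subsection{Function spaces}

Define
\[
\|f\|_{Y_N}=\sup_{z\in\cW_N}\int|f||z|\,dt\,dx,\qquad\|v\|_{X_N}=\sup_{\|f\|_{Y_N}\le1}\int|f||v|\,dt\,dx .
\]
Functions defined on $I$ are extended by zero when these norms are taken. Both norms are translation invariant and monotone in the modulus of the function. Clearly $\|z\|_{X_N}\le1$ for $z\in\cW_N$, and $\|v\|_{L^\infty L^2}\le\|v\|_{X_N}$. By definition, a bound $\int|g||z|\le C$ for all $z\in\cW_N$ implies $\int|g||v|\le C\|v\|_{X_N}$. Applying this to one factor at a time, we see that \eqref{bi} and \eqref{Q} hold for arbitrary functions, with the product of their $X$ norms on the right.

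\subsection{Linear estimates}

From now on $I=[0,T]$ with $T<\infty$.

\begin{lemma}\label{lin}
There is $\kappa_0>0$ with the following property. Let $A_K$, $K\le N$, be real vector fields on $I\times\R^n$ with spatial Fourier support in $\{|\xi|\le4K\}$, such that for some $\kappa\le\kappa_0$
\begin{equation}\label{pot}
\|A_K\|_{L^\infty}\le\kappa K,\qquad\sup_{z\in\cW_N}\int|A_K||z|^2\le\kappa N^{-1}(N/K)^\eta .
\end{equation}
Let $v\in C(I;L^2)$ have Fourier support in $\{N/4\le|\xi|\le4N\}$, and suppose that
$\cL v=\sum_KA_K\cdot\nabla v+f\in L^1(I;L^2)$.
Then
\[
\|v\|_{X_N}\lesssim\|v(0)\|_{L^2}+\|f\|_{Y_N}.
\]
\end{lemma}

\begin{proof}
Continue $v$ outside $I$ as a free wave, and $A_K$ and $f$ by zero. Let $x$ be the $X_N$ norm of the continuation, which is finite by \eqref{triv}, and put $y=\|f\|_{Y_N}+\kappa x$. By the Cauchy--Schwarz inequality and \eqref{pot},
\[
\int|A_K||z||z'|\le\kappa N^{-1}(N/K)^\eta\|z\|_{X_N}\|z'\|_{X_N}.
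\]
For $r\le N$ set $V_r=\sum_{K\le r}A_K$ and $f_r=\cL v-V_r\cdot\nabla v$. Then $\|V_r\|_{L^\infty}\le2\kappa r\le r/4$, and summation in $K$ gives
\begin{gather*}
\|f_r\|_{Y_N}\lesssim(N/r)^\eta y,\qquad\|\nabla V_r\,v^hv^{h'}\|_{L^1}\lesssim(N/r)^{\eta-1}xy,\\
\|V_r\cdot\nabla v\|_{L^2_{t,x}}\le\sum_{K\le r}\|A_K\|_{L^\infty}^{1/2}\Big(\int|A_K||\nabla v|^2\Big)^{1/2}\lesssim(Nr)^{1/2}(N/r)^{\eta/2}y .
\end{gather*}
In particular $\|f_rv^h\|_{L^1}\lesssim(N/r)^\eta xy$. The energy identity with $r=N$ yields $\|v\|_{L^\infty L^2}^2\lesssim\|v(0)\|_{L^2}^2+xy$.

Given $\sigma$, take $r=\min(N,\sigma/N)$. We test $\cL v$ against functions of modulation $\sim\sigma$ with Fourier support in $\{N/4\le|\xi|\le4N\}$, and use \eqref{sup} for the term $f_r$. We find
\[
\|Q_\sigma v\|_{L^2}\lesssim\sigma^{-1}\big(\|V_r\cdot\nabla v\|_{L^2}+\sigma^{1/2}\|f_r\|_{Y_N}\big)\lesssim\sigma^{-1/2}\la N^2/\sigma\ra^\eta y .
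\]
Thus $v/c\in\cW_N$ for $c=C(\|v(0)\|_{L^2}+\sqrt{xy}+y)$, and so $x\le c$. If $\kappa_0$ is small, this gives the claim.
\end{proof}

\subsection{Nonlinear estimates}

Let $u,u'$ be smooth solutions of \eqref{ds} on $I$, possibly equal, and let $w=u-u'$. Put
\[
a_N=N^s\|u_N\|_{X_N},\qquad a'_N=N^s\|u'_N\|_{X_N},\qquad b_N=N^s\|w_N\|_{X_N},
\]
\[
\omega_N=(N/N^*)^{\gamma/4},\qquad\Theta=\sup_N\omega_N(a_N+a_N').
\]
For a given $N$, let $\tilde u=u_{\le N/32}$ if $N\ge32\mu$, and $\tilde u=0$ otherwise. Set
\[
\bA=A(\tilde u),\qquad\bB=B(\tilde u),\qquad\cL_Nv=\cL v-\bA\cdot\nabla v-\bB\cdot\nabla\bar v .
\]
For $N\ge32\mu$ we have $\bA=\sum_{\mu\le K\le N/32}A_K$, where $A_K=A(u_{\le K})-A(u_{\le K/2})$ for $K>\mu$, and $A_\mu=A(u_{\le\mu})$ if $\mu>0$. We define $B_K$ in the same way.

Bernstein's inequality gives $\|u_{\le K}\|_{L^\infty}\lesssim\Theta K^{1/2}$ for $K\ge\mu$. By \eqref{Q}, for $K_1\le K_2\le N/32$, $N\ge 32\mu$ and $z,z'$ in classes $\cW_L$ with $L\sim N$,
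\begin{equation}\label{two}
\int|u_{K_1}||u_{K_2}||z||z'|\lesssim\Theta^2N^{-1}(K_1/K_2^*)^{\gamma/2}(N/K_2^*)^\eta .
\end{equation}
Summing, we see that
\begin{equation}\label{adm}
A_K\text{ and }B_K\text{ satisfy the bounds \eqref{pot} with }\kappa\lesssim\Theta^2 .
\end{equation}

\begin{lemma}\label{non}
We have
\begin{align*}
N^s\|\cL_Nu_N\|_{Y_N}&\lesssim\Theta^2\sum_{L\gtrsim N}\Big(\frac NL\Big)^{2s-\eta}a_L,\\
N^s\|\cL_Nw_N\|_{Y_N}&\lesssim\Theta^2\sum_{L\gtrsim N}\Big(\frac NL\Big)^{2s-\eta}b_L+\Theta^2\sum_{K\le N}\Big(\frac K{K^*}\Big)^{\gamma/3}\Big(\frac{N^*}{K^*}\Big)^\eta b_K .
\end{align*}
\end{lemma}

\begin{proof}
The terms with $B$ are estimated exactly like those with $A$, so we write only the latter. Then
\begin{align}
\cL_Nu_N&=[P_N,\bA]\cdot\nabla u+P_N\big((A(u)-\bA)\cdot\nabla u\big),\notag\\
\cL_Nw_N&=[P_N,\bA]\cdot\nabla w+P_N\big((A(u)-\bA)\cdot\nabla w\big)+P_N\big(A(u+u',w)\cdot\nabla u'\big).\label{diff}
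\end{align}
Only frequencies $L\sim N$ of the last factor contribute to the commutators. The function $[P_N,A_K]\cdot\nabla u_L$ is bounded by $K$ times an average of $|A_K^h||u_L^{h'}|$. By \eqref{two}, its $Y_N$ norm is $O(\Theta^2(K/N)^{1-\eta}\|u_L\|_{X_L})$, which is summable in $K$. The same applies to $w$.

Decompose the other terms into products of three dyadic pieces of frequencies $K_1\le K_2\le K_3$. Let $K_{\rm d}$ be the frequency of the differentiated factor. We always estimate two factors, which come from $u$ or $u'$, by means of $\Theta$. This costs two factors $\omega^{-1}$, and these are absorbed by replacing $\gamma$ with $\gamma/2$ in \eqref{Q}. Let $c$ be the value of $a$ or $b$ for the remaining factor. There are two cases, in which \eqref{Q} bounds $N^s$ times the $Y_N$ norm by
\begin{align}
&\Theta^2c\,\frac{K_{\rm d}}N\Big(\frac{K_1}{K_2^*}\Big)^{\gamma/2}\Big(\frac{N^*}{K_2^*}\Big)^\eta&&\text{if }K_3\sim N,\label{c1}\\
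&\Theta^2c\,\Big(\frac N{K_3}\Big)^{2s-\eta}\Big(\frac{\min(K_1,N)}{\max(K_1^*,N^*)}\Big)^{\gamma/2}&&\text{if }K_2\sim K_3\gg N.\label{c2}
\end{align}
For $u$ we take $c=a_{K_3}$. For $w$, the remaining factor is $w$ itself.

Suppose first that $c$ belongs to the frequency $K_3$. In \eqref{c1} one of the following holds: $K_{\rm d}\le K_2$, or $K_2\gtrsim N$, or $N<32\mu$. Indeed, $A(u)-\bA$ contains a factor of frequency greater than $N/32$ if $N\ge32\mu$, and in the last term of \eqref{diff} the factor $w$ is not differentiated. In each event $K_{\rm d}/N\lesssim K_2^*/N^*$, and \eqref{c1} is summable in $K_1$ and $K_2$. The bound \eqref{c2} is summable in $K_1$. This proves the first estimate, and it accounts for the terms with $w$ at frequency $K_3$, or at frequency $K_2$ in \eqref{c2}.

In the remaining terms $w$ has a frequency $K\in\{K_1,K_2\}$. In \eqref{c1} we use $K_{\rm d}\lesssim N$ and sum over the other one of $K_1,K_2$. We get at most
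\[
\Theta^2b_K(K/K^*)^{\gamma/2}\log(2K^*/K)\,(N^*/K^*)^\eta .
\]
In \eqref{c2} we have $K=K_1$, and we sum over $K_3\gtrsim\max(K,N)$. We get $\Theta^2b_K(K/K^*)^{\gamma/2}$ if $K\le N$, and $\Theta^2b_K(N/K)^{2s-\eta}$ if $K>N$.
\end{proof}

\section{General case}\label{s4}

We keep the setting of the last subsection and now include the term $\bB\cdot\nabla\bar v$.

\begin{lemma}\label{lin2}
Assume \eqref{H}, and let $\Theta$ be sufficiently small. If $v\in C^1(I;L^2)$ has Fourier support in $\{N/2\le|\xi|\le2N\}$, then
\[
\|v\|_{X_N}\lesssim\|v(0)\|_{L^2}+\|\cL_Nv\|_{Y_N}.
\]
\end{lemma}

\begin{proof}
If $\bB=0$, this is Lemma \ref{lin} together with \eqref{adm}. So we may assume that $\Delta_\pm$ is elliptic and that $N\ge32\mu$. Then $a_K\le\Theta\la N/K\ra^{\gamma/4}$ for all $K$. Put
\[
f=\cL_Nv,\qquad g=\cL v,\qquad\Gamma=\tfrac1{2i}\nabla\Delta_\pm^{-1},\qquad e=\bB\cdot\Gamma\bar v .
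\]
The function $v+e$ has Fourier support in $\{N/4\le|\xi|\le4N\}$. Since $\|\bB\|_{L^\infty}\lesssim\Theta^2N$, we have $\|e\|_{X_N}\lesssim\Theta^2\|v\|_{X_N}$ and $\|e(0)\|_{L^2}\lesssim\Theta^2\|v(0)\|_{L^2}$. From $\cL\bar v=\bar g-2i\Delta_\pm\bar v$ we obtain $\cL(v+e)=\bA\cdot\nabla(v+e)+\tilde f$, where
\[
\tilde f=f-\bA\cdot\nabla e+\bB\cdot\Gamma\bar g+(\cL\bB)\cdot\Gamma\bar v-2i\sum_j\varepsilon_j\partial_j\bB\cdot\partial_j\Gamma\bar v .
\]
By Lemma \ref{lin}, it is enough to show that $\|\tilde f\|_{Y_N}\lesssim\|f\|_{Y_N}+\Theta^2\|v\|_{X_N}$.

Let $\|z\|_{X_N}\le1$. By \eqref{bi},
\[
\||\tilde u|^2z\|_{L^2_{t,x}}\lesssim\sum_{K_1\le K_2\le N}\|u_{K_1}\|_{L^\infty}\|u_{K_2}z\|_{L^2_{t,x}}\lesssim\Theta^2 .
\]
Now $g=\bA\cdot\nabla v+\bB\cdot\nabla\bar v+f$ has frequency $\sim N$. Hence the second and third terms of $\tilde f$ are $O(\Theta^4\|v\|_{X_N}+\Theta^2\|f\|_{Y_N})$ in $Y_N$.

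Next, $\partial_t\bB=2B(\tilde u,\,i\Delta_\pm\tilde u+P_{\le N/32}F(u))$. Apart from the contribution of $F(u)$, the last two terms of $\tilde f$ are bounded by averages of translates of
$\sum_{K_1\le K_2\le N/32}K_2|u_{K_1}||u_{K_2}||v|$.
By \eqref{two} they are $O(\Theta^2\|v\|_{X_N})$ in $Y_N$.

The contribution of $F(u)$, tested against $z$, is at most
\begin{equation}\label{last}
CN^{-1}\|\tilde uz\|_{L^3L^2}\|P_{\le N/32}F(u)\|_{L^{3/2}L^\infty}\|v\|_{L^\infty L^2}.
\end{equation}
Interpolating \eqref{bi} with the $L^\infty L^2$ bound gives $\|u_Kz\|_{L^3L^2}\lesssim K^{1/6}N^{-1/3}a_K$, so that $\|\tilde uz\|_{L^3L^2}\lesssim\Theta N^{-1/6}$. By \eqref{bi} and Bernstein's inequality $\|u_K\|_{L^4L^\infty}\lesssim a_K$, and therefore $\|u_K\|_{L^6L^\infty}\lesssim K^{1/6}a_K$. We place the lowest frequency in $L^6L^\infty$ and the other two factors in $L^2_{t,x}$. For $K\le N$ this gives
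\begin{align*}
\|P_KF(u)\|_{L^{3/2}L^2}&\lesssim\sum_{K_3\gtrsim K}\ \sum_{K_1\le K_2\le K_3}K_1^{1/6}K_3^{1/2-s}a_{K_1}a_{K_2}a_{K_3}\\
&\lesssim\Theta^3K^{2/3-s}(N/K)^\gamma .
\end{align*}
By Bernstein's inequality, $\|P_{\le N/32}F(u)\|_{L^{3/2}L^\infty}\lesssim\Theta^3N^{7/6}$. So \eqref{last} is $O(\Theta^4\|v\|_{X_N})$.
\end{proof}

Let $a_N^0=N^s\|u_N(0)\|_{L^2}$ and $b_N^0=N^s\|w_N(0)\|_{L^2}$. Lemmas \ref{non} and \ref{lin2} yield the following a priori estimates.

\begin{corollary}\label{ap}
Assume \eqref{H}. There is $\Theta_0>0$, independent of $\mu$ and $I$, such that $\Theta\le\Theta_0$ implies
\begin{align}
a_N&\lesssim a_N^0+\Theta^2\sum_{L\gtrsim N}\Big(\frac NL\Big)^{2s-\eta}a_L,\label{apa}\\
b_N&\lesssim b_N^0+\Theta^2\sum_{L\gtrsim N}\Big(\frac NL\Big)^{2s-\eta}b_L+\Theta^2\sum_{K\le N}\Big(\frac K{K^*}\Big)^{\gamma/3}\Big(\frac{N^*}{K^*}\Big)^\eta b_K .\label{apb}
\end{align}
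\end{corollary}

\section{Proof of the main results}\label{s5}

We start from the classical local theory. If $A$ is real, then in real variables \eqref{ds} is a quasilinear symmetric hyperbolic system to which a skew-adjoint operator with constant coefficients has been added. The energy method \cite{Ka} gives
\[
\frac d{dt}\|u\|_{H^k}^2\lesssim_k\|u\|_{L^\infty}\|\nabla u\|_{L^\infty}\|u\|_{H^k}^2 .
\]
Hence data in $H^\infty$ have a unique smooth local solution. Since $n>n/2+1$ for $n\ge 3$, this solution continues as long as its $H^n$ norm stays bounded. The map $u(t)\mapsto\bar u(-t)$ preserves the class of equations satisfying \eqref{H}, so we consider only $t\ge0$.

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
For $\mu\in2^\Z\cup\{0\}$ let
\[
\cU_\mu=\{u_0\in H^s:\ \sup_N\omega_NN^s\|P_Nu_0\|_{L^2}<\delta\}.
\]
These sets are open. The set $\cU_0$ is the one in (ii), and every element of $H^s$ lies in $\cU_\mu$ for large $\mu$. We work on $[0,\mu^{-2}]$, which means $[0,\infty)$ if $\mu=0$.

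\emph{Step 1: the bootstrap.} Let $u_0\in\cU_\mu\cap H^\infty$. Write $\Theta(T)=\sup_N\omega_Na_N$, with norms taken on $[0,T]$. Multiply \eqref{apa} by $\omega_N$, and note that $\omega_N\lesssim\omega_L$ for $L\gtrsim N$. We find that, for some $\Theta_1>0$,
\begin{equation}\label{boot}
\Theta(T)\le\Theta_1\quad\Longrightarrow\quad\Theta(T)\le C_0\sup_N\omega_Na_N^0\le C_0\delta .
\end{equation}
On a compact subinterval of the interval of existence, $\|F(u)\|_{L^\infty H^s}$ is bounded by some $M$. By \eqref{triv}, applied on $[0,\tau]$ and on $[T,T+\tau]$,
\[
\Theta(\tau)\lesssim\delta+\tau M,\qquad\Theta(T+\tau)\lesssim\Theta(T)+\tau M .
\]
If $\delta$ is small and $\tau M\le\delta$, then \eqref{boot} and induction give $\Theta(T)\le C_0\delta$ for as long as the solution exists and $T\le\mu^{-2}$.

\emph{Step 2: weighted bounds.} Let the weights $\rho_N\le\max(N^{-s},N^{n-s})$ satisfy $\rho_N\lesssim(L/N)^s\rho_L$ for $L\gtrsim N$. The sum $\sum\rho_N^2a_N^2$ is finite by \eqref{triv}. So \eqref{apa} and Schur's test give
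\begin{equation}\label{env}
\sum_N\rho_N^2a_N^2\lesssim\sum_N\rho_N^2(a_N^0)^2,
\end{equation}
if $\delta$ is small in terms of the constant in the condition on $\rho$. Taking $\rho_N=N^{\alpha-s}$ for $0\le\alpha\le n$, we see that $u$ is bounded in $H^n$. Hence it exists on all of $[0,\mu^{-2}]$, and for $\mu=0$ it satisfies \eqref{bds}.

For two such solutions, multiply \eqref{apb} by $N^{-s}$. The kernel which acts on the sequence $\|w_K\|_{X_K}$ is $O(\Theta^2\min(K/N,N/K)^{s-\eta})$. Schur's test gives \eqref{lip}.

\emph{Step 3: rough data.} Let $u_0^k\in\cU_\mu\cap H^\infty$ converge in $H^s$. By \eqref{lip} the solutions converge in $L^\infty L^2$. By \eqref{env} with $\rho_N=\min(1,N/N_0)^{1/2}$, their parts of frequency greater than $N_0$ tend to zero in $L^\infty H^s$ as $N_0\to\infty$, uniformly in $k$. So they converge in $C_bH^s$. This gives the unique continuous extension of the solution map. The limits solve \eqref{ds}, because $F:H^s\to L^1$ is continuous. They satisfy \eqref{lip}, and they satisfy \eqref{bds} when $\mu=0$, as one sees by approximating $u_0$ by $P_{\le k}u_0$.

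\emph{Step 4: scattering.} Let $\mu=0$, and first let $u$ be smooth. By \eqref{env}, $\sum\la K\ra^{2n}\|u_K\|^2_{X_K}<\infty$ on $[0,\infty)$. By \eqref{bi} it follows that $|u||\nabla u|\in L^2_{t,x}$, and that $\|uz\|_{L^2_{t,x}}\le C(u,N)$ for all $z\in\cW_N$. Testing against free waves,
\[
\Big\|\int_T^{T'}W(-t)P_NF(u)\,dt\Big\|_{L^2}\lesssim C(u,N)\,\big\||u||\nabla u|\big\|_{L^2([T,\infty)\times\R^n)}\to0
\]
as $T'>T\to\infty$. So $W(-t)u_N(t)$ converges for each $N$, and by dominated convergence $W(-t)u(t)$ converges in $H^n$. The convergence in Step 3 is uniform in time. Therefore scattering in $H^s$, and the continuity of the limit, extend to all of $\cU_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
The truncated data lie in $\cU_0\cap H^\infty$. For two global smooth solutions with data in $\cU_0$, apply \eqref{apb} on $[0,1]$ with $\mu=1$, and use the weights $\varpi_N=\min(N^{\gamma/4},N^{-1/2})$. For $K\le N$,
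\[
\frac{\varpi_N}{\varpi_K}\Big(\frac K{K^*}\Big)^{\gamma/3}\Big(\frac{N^*}{K^*}\Big)^\eta\le\Big(\frac K{K^*}\Big)^{\gamma/12}\Big(\frac{K^*}{N^*}\Big)^{1/2-\eta},
\]
and the sum of this over $K$ is bounded uniformly in $N$. Also $\varpi_N/\varpi_L\lesssim(L/N)^{1/2}$ for $L\gtrsim N$. Hence
\begin{equation}\label{weak}
\sup_N\varpi_NN^s\|w_N\|_{L^\infty([0,1];L^2)}\lesssim\sup_N\varpi_NN^s\|w_N(0)\|_{L^2}.
\end{equation}
By scaling, a similar bound holds on every bounded interval.

The truncated data are Cauchy in the norm on the right of \eqref{weak}. Together with \eqref{bds}, this shows that the solutions converge in $L^\infty+H^\alpha$ for every $\alpha<s$, locally uniformly in time. For $\alpha$ close to $s$, the map $F$ is continuous from $H^\alpha_{\rm loc}$ to distributions, since $A(u),B(u)\in H_{\rm loc}^{2\alpha-n/2}$ and $2\alpha-n/2>1-\alpha$. So the limit is a solution. It satisfies \eqref{bds}, and any two such limits satisfy \eqref{weak}.

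Now apply \eqref{env} with $\rho_N=\min(1,N/N_0)^{1/2}$ and with $\rho_N=\min(1,1/(NN_0))^{1/2}$. For data in a compact subset of $\dot H^s$, the high and the low frequency tails of the solutions are uniformly small in $L^\infty\dot H^s$. With \eqref{weak} this gives the continuity in $\dot H^s$.

Finally, if $u_0$ is homogeneous of degree $-1/2$, the scaling by $\lambda$ takes the approximation with parameters $(k,l)$ to the one with parameters $(\lambda k,l/\lambda)$. Hence the limit is invariant under scaling.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
Let $|\theta|=1$. The space $H^{(n-1)/2}(\R^{n-1})$ is not contained in $L^\infty$. Taking tensor products, we find real $f\in C_c^\infty(\R^n)$ with $\|f\|_{H^s}$ as small, and $\int f(2\tau J\theta)^2d\tau$ as large, as we wish. We apply Lemma \ref{go} with $\phi=cf$, $c\in\C^d$, so that $A(\phi)=f^2A(c)$. We choose $S$ so large that $f$ is supported in $\{|x|<S\}$, and we take $g$ supported in a sufficiently small neighborhood of $-SJ\theta$. Note that
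$\|\lambda^{-s}e^{i\lambda\theta\cdot x}g\|_{H^s}\to\|g\|_{L^2}$ as $\lambda\to\infty$.

(i) Choose $c$ and $\theta$ with $q(\theta)\ne0$ and $\theta\cdot\im A(c)<0$, and let $\|g\|_{L^2}=1/(3\Lambda)$. By \eqref{w} we can arrange that $\|\phi\|_{H^s}\le1/(3\Lambda)$ while $\|w(S)\|_{L^2}$ is arbitrarily large. Suppose that solutions bounded by $\Lambda$ existed on $[0,S/\lambda]$ for all large $\lambda$. Then Lemma \ref{go} would give $\|w(S)\|_{L^2}\lesssim\Lambda$, a contradiction.

(ii) Choose $c$ and $\theta$ with $q(\theta)\ne0$ and $\theta\cdot A(c)\ne0$, and let $\|g\|_{L^2}$ be a fixed small number. There are $\phi$ of arbitrarily small norm for which the integral in \eqref{w} equals $\pm\pi$ at $x=-SJ\theta$. Compare the solution with data $\phi+\lambda^{-s}e^{i\lambda\theta\cdot x}g$ and the one with data $\lambda^{-s}e^{i\lambda\theta\cdot x}g$. By Theorem \ref{t1} both are bounded in $H^s$. By Lemma \ref{go}, for large $\lambda$ their distance in $H^s$ at time $S/\lambda$ is $\gtrsim\|g\|_{L^2}$. At time zero it is $\|\phi\|_{H^s}$.
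\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
After a linear change of the space variables, the equation reads
\[
\partial_tu=i\partial_x\partial_yu+|u|^2(\partial_xu+a\,\partial_yu),\qquad a\in\R .
\]
We use twice the following consequence of the energy method in $H^3(\R^2)$, for equations with a skew-adjoint constant coefficient part and a real transport term. If approximate solutions are bounded in $W^{4,\infty}$ on a fixed interval and their errors tend to zero in $L^1H^3$, then the exact solutions with the same data exist on that interval, and the differences tend to zero in $L^\infty H^3$. Write $\|\cdot\|_*$ for the norm of $L^2_y\dot H^{1/2}_x$. It is invariant under dilations in $x$ and dominated by the $H^{1/2}$ norm.

\emph{Step 1.} Take $g,h\in C_c^\infty(\R)$ with $0\le g\le1$, $g=1$ on $[-1,1]$, $h(x)=x$ on $[-1,1]$, and $h'<1$ elsewhere. For small $\epsilon>0$ solve the Burgers equation
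\[
\partial_\tau Z=2g(y)Z\,\partial_xZ,\qquad Z(0)=\epsilon g(y)h(x).
\]
Its characteristics are $x=x_0-2\tau\epsilon g^2h(x_0)$, so $Z$ is smooth for $\tau<1/(2\epsilon)$. For $|y|\le1$, the interval $|x_0|\le1$ collapses to a point at $\tau=1/(2\epsilon)$, and the limit of $Z$ has a jump of size $2\epsilon$ there. Such a function is not in $\dot H^{1/2}(\R)$. Hence $\|Z(\tau_1)\|_*\ge\Lambda+2$ for some $\tau_1<1/(2\epsilon)$.

\emph{Step 2.} For large $\ell$, the solution of
\[
\partial_\tau z=i\ell^{-1}\partial_x\partial_yz+(2g\re z+\ell^{-1}|z|^2)\partial_xz,\qquad z(0)=Z(0),
\]
is smooth on $[0,\tau_1]$ and satisfies $\|z(\tau_1)\|_*\ge\Lambda+1$. Fix such an $\ell$, and let $\beta(y)$ satisfy $\beta'=\ell^2g^2$. A direct computation shows that $U=e^{i\beta}(\ell g+z(\ell t,x,y))$ solves $\partial_tU=i\partial_x\partial_yU+|U|^2\partial_xU$.

\emph{Step 3.} Choose a real $f\in C_c^\infty(\R)$ with $f(0)=1$ and $\|e^{i\beta}\ell g(y)f(x)\|_{H^{1/2}}\le\epsilon$. This is possible because $H^{1/2}(\R)\not\subset L^\infty$. The data
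\[
u_0=e^{i\beta}\big(\ell g(y)f(x)+Z(0,\lambda x,y)\big)
\]
have $H^{1/2}$ norm $O(\epsilon)$ for large $\lambda$. After replacing $(t,x)$ by $(t/\lambda,x/\lambda)$, the equation becomes
$\partial_tu=i\partial_x\partial_yu+|u|^2(\partial_xu+\lambda^{-1}a\partial_yu)$.
We take as approximate solution
\[
U_\lambda=e^{i\beta}\big(\ell g(y)f(x/\lambda)+z(\ell t,x,y)\big),\qquad0\le t\le\tau_1/\ell .
\]
It is bounded in $W^{4,\infty}$. The error terms which contain $\partial_xf(x/\lambda)$ or $\lambda^{-1}\partial_y$ are $O(\lambda^{-1/2})$ in $H^3$. The remaining error is $(|U_\lambda|^2-|U|^2)\partial_xU$, and it tends to zero in $L^1H^3$ by dominated convergence. Hence, in the original variables,
\[
\|u(\tau_1/(\ell\lambda))\|_*\ge\Lambda+1-O(\epsilon)-o(1)\qquad(\lambda\to\infty).
\]
We conclude by taking $\epsilon$ small at the start and $\lambda$ large at the end.
\end{proof}

\section{Appendix}

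\subsection*{A geometric optics limit}

Here $n\ge3$, and $A$, $B$ and $\Delta_\pm$ are arbitrary. Let $P$ be a real radial multiplier at scale $\lambda$, equal to $1$ for $\lambda/2\le|\xi|\le2\lambda$ and supported in $\lambda/4\le|\xi|\le4\lambda$.

\begin{lemma}\label{go}
Let $\phi,g\in C_c^\infty$, $S>0$, $|\theta|=1$ and $q(\theta)\ne0$. For a sequence $\lambda\to\infty$, let $u^\lambda\in C([0,S/\lambda];H^s)$ be solutions of \eqref{ds} with data $\phi+\lambda^{-s}e^{i\lambda\theta\cdot x}g$ which are bounded in $L^\infty H^s$. Put
\[
w_\pm^\lambda(\tau)=\lambda^se^{\mp i\lambda\theta\cdot x+i\lambda q(\theta)\tau}Pu^\lambda(\tau/\lambda).
\]
Then $w_+^\lambda(S)$ converges weakly in $L^2$ to the function $w(S)$ given by
\begin{equation}\label{w}
w(S,x+2SJ\theta)=g(x)\exp\Big(i\int_0^S\theta\cdot A(\phi(x+2\tau J\theta))\,d\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
The functions $w^\lambda_\pm$ are bounded in $L^\infty L^2$, and $w_+^\lambda(0)\to g$. Write $u=u^\lambda$ and $u_\flat=\varphi(100D/\lambda)u$. Since $s\ge1$ and $s>n/4$,
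\[
\|u_\flat\|_{L^\infty}\lesssim\lambda^{1/2},\qquad\|u-u_\flat\|_{L^2}\lesssim\lambda^{-s},\qquad\|u-u_\flat\|_{L^4}^2\lesssim\lambda^{1/2-s},\qquad\|\nabla u\|_{L^2}\lesssim1 .
\]
Therefore
\[
F(u)=A(u_\flat)\cdot\nabla u+B(u_\flat)\cdot\nabla\bar u+O_{L^1}(\lambda^{1/2-s}).
\]
Also $\partial_tu$ is bounded in $H^{-n}$. By interpolation, $u_\flat(\tau/\lambda)\to\phi$ in $L^4$, uniformly in $\tau$.

Let $\zeta$ be a Schwartz function with compact Fourier support, and test the equation against $\lambda^{s-1}e^{\pm i\lambda\theta\cdot x-i\lambda q(\theta)\tau}\zeta$. For large $\lambda$, the Fourier supports allow us to replace $u$ by $Pu$ in the linear terms and in the two differentiated factors above. A derivative which falls on $w^\lambda_\pm$ rather than on the exponential is integrated by parts; in the nonlinear terms this produces $O(\lambda^{-1/2})$. We obtain, uniformly in $\tau$,
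\begin{align*}
\frac d{d\tau}\la w_\pm^\lambda,\zeta\ra={}&\pm\la w_\pm^\lambda,2J\theta\cdot\nabla\zeta\ra\pm\la i\theta\cdot A(\phi)w_\pm^\lambda,\zeta\ra\\
&\pm e^{2i\lambda q(\theta)\tau}\la i\theta\cdot B(\phi)\overline{w_\mp^\lambda},\zeta\ra+o(1).
\end{align*}
So the $w^\lambda_\pm$ are equicontinuous in the weak topology of $L^2$, and along a subsequence they converge in that topology, uniformly in $\tau$. Since $q(\theta)\ne0$, the time integral of the term with $B$ tends to zero by the Riemann--Lebesgue lemma. Every limit of $w_+^\lambda$ thus solves
\[
\partial_\tau w+2J\theta\cdot\nabla w=i\theta\cdot A(\phi)w,\qquad w(0)=g.
\]
This equation has a unique solution, which satisfies \eqref{w}.
\end{proof}

\end{document}
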